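\documentclass[11pt]{amsart}
\usepackage{amsfonts,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\sheet}[2]{{\stackrel{{#1}}{{#2}}}}
\newcommand{\fa}{{\mathfrak a}}
\newcommand{\fb}{{\mathfrak b}}
\newcommand{\fd}{{\mathfrak d}}
\newcommand{\cT}{{\mathcal T}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\T}{{\mathrm T}}
\newcommand{\sgn}{\operatorname{sgn}}

\begin{document}

\title[Quantum monodromy data without mutations]
{Fock--Rosly relations for quantum monodromy data without mutations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

The monodromy of a Fuchsian system is a representation of the fundamental group of a punctured surface. For systems with poles of higher order, Stokes and connection matrices must be recorded as well. Chekhov, Mazzocco and Rubtsov \cite{CMR0} collect all these matrices into a representation of the groupoid of arcs of a surface $\Sigma_{g,s,n}$ of genus $g$, with $s$ holes and $n\ge1$ bordered cusps. Their \emph{decorated character variety} is
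\begin{equation}\label{dcv}
\mathcal M^k_{g,s,n}=\mathcal R^k_{g,s,n}/U^n,\qquad
\mathcal R^k_{g,s,n}=\mathrm{Hom}\bigl(\pi_\fa(\Sigma_{g,s,n}),SL_k\bigr).
\end{equation}
Here $U$ is the group of lower unitriangular matrices, and the matrix of an arc going from the cusp $i$ to the cusp $j$ transforms as $M\mapsto u_jMu_i^{-1}$.

For $k=2$ the matrix of an arc is an explicit product in shear coordinates. The main theorem of \cite{CMR} makes three assertions about these products. They obey the relations of Fock and Rosly \cite{FR}, as quantised in \cite{AGS,BR}. Their entries are sign-definite Laurent polynomials in $\lambda$-lengths. Finally, the quotient \eqref{dcv} amounts to a Poisson constraint on the boundary matrices, and this holds for every $k$. The proof in \cite{CMR} relies on the invariance of the products under quantum mutations, which serves to move arcs into standard positions, and on the monomial formulas for $\lambda$-lengths of \cite{ChM}.

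Skein theory offers a second route. The quantum trace of Bonahon and Wong \cite{BW} was given a simpler construction by L\^e \cite{Le}, based on a splitting theorem for stated skein algebras and a presentation of the algebra of a triangle. Faitg \cite{Fa} and Korinman \cite{Ko} found the Fock--Rosly relations in these algebras, and \cite{Mu,LY,HW} connect them with quantum cluster algebras. A third route, which covers Fock--Goncharov coordinates of any rank, goes through planar networks \cite{ChS}. Positive Laurent expansions of $\lambda$-lengths were obtained in \cite{MSW} in the classical case, in \cite{Hu} in the quantum case, and by Berenstein and Retakh \cite{BeRe} in a fully noncommutative setting.

In this paper we prove the whole theorem directly from the product formula, on one fixed fat graph. We use no mutations, no skein algebras, no networks and no Yang--Baxter equation. The point is that the nine relations listed in the theorem are cases of a single intertwining relation
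$$
M_\fa^{[t_\fb]}\,\sheet2{M_\fb}=\sheet2{M_\fb}\,M_\fa^{[s_\fb]},
$$
where $M_\fa^{[y]}$ is a gauge transform of $M_\fa$ depending on a point $y$, and $s_\fb,t_\fb$ are the ends of the arc $\fb$. Intertwining relations can be multiplied. This reduces the first assertion to one computation with monomials at one vertex, however often the arcs pass through the same edges. The same relation gives the Poisson constraint, and the Laurent property follows from a linear dependence among three row vectors of length two.

Several ingredients are borrowed, although we prove all that we use. Splitting an edge variable into two halves is the device of \cite{BW,Le}, and our identity \eqref{cut} is the matrix counterpart of the exchange of heights along a cut in \cite{Le}. The computation at a vertex is the first basic relation of \cite{CMR}, and Lemma~\ref{lem:ideal} follows the triangularity idea of that paper. The recursion \eqref{ptolemy} is the exchange relation of \cite{BeRe}; for its link with local systems over skew fields see \cite{GK}.

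Sec.~\ref{s:SL2} contains the definitions, the statement (Theorem~\ref{thm:main}) and the proof of the first two assertions. Sec.~\ref{s:SLk} treats the reduction for arbitrary $k$, and Sec.~\ref{s:ex} gives two small examples. We write $m_{ij}$ for the entries of a matrix $M$, put $\sheet1M=M\otimes1$ and $\sheet2M=1\otimes M$, and let $P$ be the permutation of the two tensor factors.

\section{$SL_2$ monodromy data on surfaces with bordered cusps}\label{s:SL2}

\subsection{Shear coordinates and the main theorem}

Fix a spine $\Gamma$ of $\Sigma=\Sigma_{g,s,n}$. This is a connected fat graph with a one-valent vertex at each cusp and at least one further vertex. All further vertices are three-valent, and each hole without cusps is encircled by a loop. Orbifold points are treated as such holes. We identify $\Sigma$ with the thickening of $\Gamma$, so that each cusp becomes a segment at the end of a ribbon. We call this segment a \emph{window}. For two points of a window we write $x<y$ if $x$ is to the right of $y$ for an observer entering the surface.

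An \emph{arc} $\fa$ is a directed path from a point $s_\fa$ of a window to a point $t_\fa$ of a window, not contractible into a window. Its reverse is $\bar\fa$. Up to homotopy, $\fa$ follows a unique edge path without backtracking. A \emph{boundary arc} runs along the boundary from one cusp to the next with the hole on its left, so it turns left at every vertex.

A \emph{complete geodesic lamination} (CGL) is the set of sides, boundary ones included, of a decomposition of $\Sigma$ into triangles and monogons with vertices at the cusps, each monogon containing one hole without cusps. Its arcs can be drawn simple and pairwise disjoint. We never assume that a CGL is dual to $\Gamma$.

Each loop carries a central variable $\omega_\beta$. Every other edge $e$ carries an invertible variable $z_e$, which is $e^{Z_\alpha/2}$ for an inner edge and $e^{\pi_j/2}$ for an edge ending at a cusp. The standard commutation relations are
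\begin{equation}\label{torus}
z_ez_f=q^{\epsilon(e,f)/2}z_fz_e,
\end{equation}
where $\epsilon(e,f)$ is the number of left turns from $e$ to $f$ minus the number of right turns from $e$ to $f$. They define a quantum torus $\cT$ over $\mathbb Z[q^{\pm1/4},\omega_\beta]$. Put
$$
X(z)=\begin{pmatrix}0&-z\\ z^{-1}&0\end{pmatrix},\quad
L=\begin{pmatrix}0&1\\-1&-1\end{pmatrix},\quad
R=\begin{pmatrix}1&1\\-1&0\end{pmatrix},\quad
F_\omega=\begin{pmatrix}0&1\\-1&-\omega\end{pmatrix},
$$
and note that
\begin{equation}\label{elem}
X(z)^2=LR=RL=-1,\qquad R^2=L,\qquad L^2=-R.
\end{equation}
An embedded path in an annulus with both ends on one boundary circle cuts off a disc. Hence a simple arc that enters a loop leaves it after a single round.

\begin{definition}\cite{ChM,CMR}
Let a simple arc $\fa$ run through the edges $e_0,\dots,e_N$, loops omitted. Its \emph{monodromy datum} and its \emph{$\lambda$-length} are
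\begin{equation}\label{eqM}
M_\fa=X(z_{e_N})\,T_N\cdots T_2\,X(z_{e_1})\,T_1\,X(z_{e_0}),\qquad \lambda_\fa=-(M_\fa)_{12}.
\end{equation}
Here $T_i$ is $L$ or $R$ for a left or right turn, and $F_\omega$ or $-F_\omega^{-1}$ for a clockwise or counterclockwise round of a loop.
\end{definition}

\begin{remark}
In \cite{CMR} the turn matrices are rescaled by $q^{\pm1/4}$. This multiplies each $M_\fa$ by a power of $q^{1/4}$ and does not affect Theorem~\ref{thm:main}, so we omit it. We take $q=e^{-i\pi\hbar}$, as in \cite[\S3.4]{CMR}. The exponentiated relations printed in \cite[\S2.2]{CMR} are \eqref{torus} with $q^{-1}$ in place of $q$, but it is \eqref{torus} that matches the $R$-matrix used there.
\end{remark}

Loops can be treated as ordinary edges \cite{ChM}. Adjoin a central element $\zeta^{1/2}$ with $\omega=\zeta+\zeta^{-1}$. Give the loop the variable $\zeta$, and replace the variable $z$ of the edge attached to it by $z'=z\zeta^{-1/2}$. Then
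$$
X(z)F_\omega X(z)=X(z')LX(\zeta)LX(z'),\qquad
-X(z)F_\omega^{-1}X(z)=X(z')RX(\zeta)RX(z').
$$
Doing this for every loop, we obtain a quantum torus $\cT'$ over $\mathbb Z[q^{\pm1/4}]$ with one generator for each edge, again subject to \eqref{torus}. Over $\cT'$ the product \eqref{eqM} involves only $X$, $L$ and $R$. In this form it defines $M_\fa$ and $\lambda_\fa$ for all arcs, simple or not.

\begin{lemma}\label{lem:signs}
For every arc, $M_{\bar\fa}=-M_\fa^{-1}$, and $\lambda_\fa\in\cT'$ is non-zero with non-negative coefficients. If $\fa$ turns only left then $m_{22}=0$, and if it turns only right then $m_{11}=0$.
\end{lemma}

\begin{proof}
The first claim follows from \eqref{elem}, the number of factors being odd. The matrices
$$
LX(z)=\begin{pmatrix}z^{-1}&0\\-z^{-1}&z\end{pmatrix},\qquad
RX(z)=\begin{pmatrix}z^{-1}&-z\\0&z\end{pmatrix}
$$
have positive diagonal and non-positive off-diagonal entries, and so do their products. The first is lower triangular and the second is upper triangular. Multiplying on the left by $X(z_{e_N})$ gives the other claims.
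\end{proof}

For any $k\ge2$ let
\begin{equation}\label{Rk}
R_{12}=q^{-1/k}\Bigl(\sum_{i,j}q^{\delta_{ij}}\,e_{ii}\otimes e_{jj}+(q-q^{-1})\sum_{i<j}e_{ij}\otimes e_{ji}\Bigr),
\end{equation}
so that $R_{12}^\T=PR_{12}P$. For distinct points $x,y$ of windows, and a matrix $A$ attached to a path $\fa$, put
$$
\rho(x,y)=\begin{cases}R_{12}^{-1}&\text{if }x<y,\\ R_{12}^\T&\text{if }x>y,\\ 1&\text{if the windows differ,}\end{cases}
\qquad\qquad
A^{[y]}=\rho(t_\fa,y)\,\sheet1A\,\rho(s_\fa,y)^{-1}.
$$

\begin{definition}
Matrices $A$ and $B$ attached to paths $\fa$ and $\fb$ satisfy the \emph{exchange relation} if
\begin{equation}\label{E}
A^{[t_\fb]}\,\sheet2B=\sheet2B\,A^{[s_\fb]},
\end{equation}
that is, if
\begin{equation}\label{Elong}
\rho(t_\fa,t_\fb)\,\sheet1A\,\rho(s_\fa,t_\fb)^{-1}\,\sheet2B\,\rho(s_\fa,s_\fb)=\sheet2B\,\rho(t_\fa,s_\fb)\,\sheet1A.
\end{equation}
\end{definition}

We can now state the theorem of Chekhov, Mazzocco and Rubtsov.

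\begin{theorem}\label{thm:main}
For any spine $\Gamma$ the following statements hold, in the quantum case and in the semiclassical limit.
\begin{enumerate}
\item[\bf(a)] The monodromy data of two disjoint simple arcs satisfy the exchange relation. In particular, this holds for any two directed arcs of a CGL, and for a simple arc and a parallel copy of it.
\item[\bf(b)] Let $\fa$ be a simple arc. The entries $m_{ij}$ of $M_\fa$ are polynomials in $z_e^{\pm1}$, $q^{\pm1/4}$, $\omega_\beta$ with integer coefficients. For any CGL, with its arcs directed arbitrarily, $m_{11}$, $m_{21}$, $-m_{12}$ and $-m_{22}$ are Laurent polynomials in the $\lambda$-lengths of this CGL with coefficients in $\mathbb Z_{\ge0}[q^{\pm1/4},\omega_\beta]$.
\item[\bf(c)] The monodromy data of the boundary arcs satisfy, with $k=2$,
\begin{equation}\label{borel}
m_{ij}=0\quad\text{for }i+j\ge k+2.
\end{equation}
For any $k$ and any system of $k\times k$ monodromy data, imposing \eqref{borel} on the boundary arcs is a Poisson restriction and is compatible with the quantum relations (Lemma~\ref{lem:ideal}). This restriction realises the quotient \eqref{dcv} (Lemma~\ref{lem:slice}).
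\end{enumerate}
\end{theorem}

Part (a) contains the nine relations in the original statement. If the arcs share only their source cusp, \eqref{Elong} reads
$$
\sheet1A\sheet2B=\sheet2B\sheet1AR_{12}\quad(s_\fa<s_\fb),\qquad\qquad
\sheet1A\sheet2BR_{12}^\T=\sheet2B\sheet1A\quad(s_\fa>s_\fb).
$$
If both go from one cusp to another one, it reads $\sheet1A\sheet2B=\rho(t_\fa,t_\fb)^{-1}\sheet2B\sheet1A\,\rho(s_\fa,s_\fb)^{-1}$. These are four relations, since each outer factor is $R_{12}$ or $R_{12}^{-\T}$. If all four ends lie in one window, it gives
$$
R_{12}\sheet2BR_{12}^{-1}\sheet1A=\begin{cases}
\sheet1AR_{12}\sheet2BR_{12}^{-1}&\text{for }t_\fa<s_\fa<t_\fb<s_\fb,\\
\sheet1AR_{12}^{-\T}\sheet2BR_{12}^{\T}&\text{for }t_\fa<t_\fb<s_\fb<s_\fa,\\
\sheet1AR_{12}^{-\T}\sheet2BR_{12}^{-1}&\text{for }t_\fa<t_\fb<s_\fa<s_\fb.
\end{cases}
$$
Parallel copies give, in addition, the $RTT$ relation for an arc joining two cusps and the reflection equation for an arc returning to its cusp.

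\subsection{The relation at one vertex}

\begin{lemma}\label{lem:formal}
The exchange relation between invertible matrices is preserved by rescaling either matrix, by reversing either path and inverting its matrix, and by interchanging the two paths. If it holds for $(A_1,B)$ and $(A_2,B)$, and the path of $A_2$ starts where that of $A_1$ ends, then it holds for $(A_2A_1,B)$.
\end{lemma}

\begin{proof}
To interchange the paths, conjugate \eqref{Elong} by $P$ and use $P\rho(x,y)P=\rho(y,x)^{-1}$. The rest is read off from \eqref{E}, because $(A^{-1})^{[y]}=(A^{[y]})^{-1}$ and $(A_2A_1)^{[y]}=A_2^{[y]}A_1^{[y]}$.
\end{proof}

A \emph{tripod} is the thickening of one three-valent vertex with its three half-edges. It is a disc with three windows.

\begin{lemma}\label{lem:tripod}
Theorem~\ref{thm:main}(a) holds for a tripod.
\end{lemma}

\begin{proof}
Suppose first that the arcs have exactly one window in common. By Lemma~\ref{lem:formal} we may assume that both start there, that $\fa$ turns right and that $\fb$ turns left. Then $s_\fa<s_\fb$, since they are disjoint. The three variables satisfy $pl=q^{1/2}lp$, $lr=q^{1/2}rl$, $rp=q^{1/2}pr$, and
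$$
A=X(r)RX(p)=\begin{pmatrix}0&-rp\\ r^{-1}p^{-1}&-r^{-1}p\end{pmatrix},\qquad
B=X(l)LX(p)=\begin{pmatrix}lp^{-1}&-lp\\ l^{-1}p^{-1}&0\end{pmatrix}.
$$
We must check that $\sheet1A\sheet2B=\sheet2B\sheet1AR_{12}$, or in components
\begin{equation}\label{comp}
a_{ij}b_{i'j'}=q^{\pm1/2}\,b_{i'j'}a_{ij}+\delta_{j2}\delta_{j'1}(q^{1/2}-q^{-3/2})\,b_{i'2}a_{i1},
\end{equation}
with the plus sign exactly when $j=j'$. Now
$$
(r^\alpha p^\beta)(l^\gamma p^\delta)=q^{[\beta\delta-(\alpha-\beta)(\gamma-\delta)]/2}\,(l^\gamma p^\delta)(r^\alpha p^\beta).
$$
For every pair of entries other than $(a_{22},b_{11})$ this gives $a_{ij}b_{i'j'}=q^{\pm1/2}b_{i'j'}a_{ij}$, and the last term of \eqref{comp} vanishes. For the remaining pair, $a_{22}b_{11}=q^{3/2}b_{11}a_{22}$ and $b_{12}a_{21}=q\,b_{11}a_{22}$, so \eqref{comp} holds again.

Suppose now that the arcs join the same two windows. One of them, say $\fa$, separates the other from the third window. Push $\fa$ until it touches that window. It becomes a composition of two arcs, each disjoint from $\fb$ and sharing one window with it. By \eqref{elem}, $M_\fa$ is the product of their matrices up to sign, and Lemma~\ref{lem:formal} applies.
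\end{proof}

\subsection{Gluing: proof of (a)}

Cut the ribbon of every inner edge, loops included, across its middle. The surface falls into tripods. Each point $x$ of a cut gives two points $x,x'$ in two different windows, and the map $x\mapsto x'$ reverses the order. Let $w=X(1)$. Conjugation by $w$ interchanges $e_{11}$ with $e_{22}$ and $e_{12}$ with $-e_{21}$, so conjugation by $\sheet1w\sheet2w$ interchanges $R_{12}$ and $R_{12}^\T$. Therefore
\begin{equation}\label{cut}
\rho(x',y')\,\sheet1w\sheet2w\,\rho(x,y)=\sheet1w\sheet2w.
\end{equation}

Give each tripod its own three variables, commuting with those of the other tripods. We embed $\cT'$ in the resulting quantum torus. An edge ending at a cusp keeps its variable. If the halves of an inner edge carry $u$ and $v$, then $uv=q^{\kappa/2}vu$, where $\kappa=0$ unless the edge is a loop, and we send the variable $z$ of the edge to $q^{-\kappa/4}uv$. This respects \eqref{torus}, and $X(u)\,w\,X(v)=-q^{\kappa/4}X(z)$.

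By removing innermost bigons with the cuts, we arrange that $\fa$ and $\fb$ remain disjoint and never leave a tripod by the window through which they entered it. Up to scalar factors, which we drop,
$$
M_\fa=C_N\,w\,C_{N-1}\,w\cdots w\,C_1,
$$
where $C_1,\dots,C_N$ are the matrices of the successive pieces of $\fa$ in the tripods. The same holds for $M_\fb$. For an end $y$ of a piece of $\fb$ put
$$
\mathbb A(y)=C_N^{[y]}\,\sheet1w\,C_{N-1}^{[y]}\,\sheet1w\cdots\sheet1w\,C_1^{[y]}.
$$
We follow this product as $y$ travels along $\fb$.

\emph{Crossing a tripod.} Let $\fd$ be a piece of $\fb$, with matrix $D$. Every pair $(C_i,D)$ satisfies \eqref{E}. This is Lemma~\ref{lem:tripod} if the two pieces lie in the same tripod, and is trivial otherwise. Since $\sheet1w$ commutes with $\sheet2D$, we get
\begin{equation}\label{step1}
\mathbb A(t_\fd)\,\sheet2D=\sheet2D\,\mathbb A(s_\fd).
\end{equation}

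\emph{Crossing a cut.} Let the $i$th piece of $\fa$ end at $x_i$, so that the next one starts at $x_i'$. Bracket the same product differently:
\begin{equation}\label{rebracket}
\mathbb A(y)=\rho(t_\fa,y)\,\sheet1{C_N}\,J_{N-1}(y)\cdots J_1(y)\,\sheet1{C_1}\,\rho(s_\fa,y)^{-1},
\qquad J_i(y)=\rho(x_i',y)^{-1}\,\sheet1w\,\rho(x_i,y).
\end{equation}
If $y$ lies on a cut, the two outer factors equal $1$. Moreover $J_i(y')\sheet2w=\sheet2wJ_i(y)$. Indeed, this is \eqref{cut} if $y$ is in the window of $x_i$. The claim is symmetric in $y$ and $y'$ because $w^2=-1$, and it is trivial if $y$ and $x_i$ lie on different cuts. Since $\sheet2w$ commutes with each $\sheet1{C_i}$, we get
\begin{equation}\label{step2}
\mathbb A(y')\,\sheet2w=\sheet2w\,\mathbb A(y).
\end{equation}

Applying \eqref{step1} and \eqref{step2} in turn gives $\mathbb A(t_\fb)\sheet2{M_\fb}=\sheet2{M_\fb}\mathbb A(s_\fb)$. When $y$ is at a cusp, every $J_i(y)$ equals $\sheet1w$, so $\mathbb A(y)=M_\fa^{[y]}$ by \eqref{rebracket}. This proves (a). Its semiclassical form is the first-order term \eqref{Ecl} below.\qed

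\subsection{$\lambda$-lengths: proof of (b)}

The first claim of (b) is visible in \eqref{eqM}. For the second we need to know how $\lambda$-lengths commute and how they depend on direction.

\begin{lemma}\label{lem:lambda}
\begin{enumerate}
\item[(i)] The $\lambda$-lengths of disjoint simple arcs commute up to a power of $q^{1/2}$.
\item[(ii)] For a simple arc, $\lambda_{\bar\fa}$ equals $\lambda_\fa$ up to a power of $q^{1/4}$.
\item[(iii)] If $\fb$ bounds a monogon with coefficient $\omega$, and $\fb^2$ is $\fb$ traversed twice, then $\lambda_{\fb^2}=\omega\lambda_\fb$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Take the entry of \eqref{Elong} in row $(1,1)$ and column $(2,2)$. An entry of $\rho^{\pm1}$ vanishes unless its pair of row indices is a permutation of its pair of column indices. Hence only diagonal entries of the four matrices $\rho^{\pm1}$ contribute, and these are powers of $q^{1/2}$.

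(ii) We use the quantum determinant. Let $M=M_\fa$, $\sigma=\rho(s_\fa,t_\fa)^{-1}$ and $K=P\sheet1M\sigma\sheet2M$. For $\fa$ and a parallel copy on its left, \eqref{Elong} reads $R_{12}^\T\sheet1M\sigma\sheet2MR_{12}^{-1}=\sheet2MP\sigma P\sheet1M$. This says that $K$ commutes with
$$
PR_{12}=q^{1/2}-q^{-3/2}\xi\xi^\T,\qquad \xi=q\,e_1\otimes e_2-e_2\otimes e_1.
$$
Hence $K\xi=\xi d$ for some $d\in\cT$. The same applies to $K^{-1}$, so $d$ is a unit of $\cT$, that is, a monomial in $q^{\pm1/4}$ and the $z_e^{\pm1}$, up to sign. At $q^{1/4}=1$ we have $d=-\det M=-1$, so $-d$ is a power of $q^{1/4}$. Now rewrite $K\xi=\xi d$ as $\sigma\sheet2M\xi=-\sheet1{M_{\bar\fa}}P\xi\,d$. The coefficient of $e_1\otimes e_1$ gives (ii).

(iii) The arc $\fb$ goes to a loop, once round it, and back the same way. Thus $M_\fb$ is conjugate to $\pm F_\omega^{\pm1}$, whence $M_\fb^2\pm\omega M_\fb+1=0$. By \eqref{elem} we have $M_{\fb^2}=\pm M_\fb^2$, so $\lambda_{\fb^2}=\pm\omega\lambda_\fb$. The sign is plus by Lemma~\ref{lem:signs}.
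\end{proof}

Fix a CGL $\Delta$ and work in the skew field of fractions of $\cT'$. Let $\cP$ be the set of Laurent polynomials in the $\lambda$-lengths of $\Delta$ with coefficients in $\mathbb Z_{\ge0}[q^{\pm1/4},\omega_\beta]$. By Lemma~\ref{lem:lambda}, $\cP$ is closed under sums and products and does not depend on the directions of the arcs. Call a row vector \emph{good} if it lies in $\cP\times(-\cP)$. We must show that both rows of $M_\fa$ are good.

The universal cover of $\Gamma$ is a planar tree whose leaves are the lifts of the cusps. Write $M_{ji}$ and $\lambda_{ji}$ for the data of the arc from the leaf $i$ to the leaf $j$. Lift $\fa$ to an arc from a leaf $o$ to a leaf $t$. Order the leaves as follows: $o$ comes first, and $i<j$ if the path from $o$ to $i$ turns left where it parts from the path to $j$. This is their order around the boundary of the cover. Let $j^-$ be the leaf reached from $j$ by turning only right. Then $o^-$ is the last leaf, and $j^-$ immediately precedes $j$ for $j\ne o$.

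Put $G_o=1$ and $G_j=M_{jo}$. We claim that
\begin{equation}\label{cocycle}
G_jG_i^{-1}=\sgn(j-i)\,M_{ji}\qquad(i\ne j),
\end{equation}
where $\sgn(j-i)$ is $1$ for $i<j$ and $-1$ for $i>j$. For $o<i<j$ write $G_i=VLW$ and $G_j=V'RW$, with $W$ the common part. Then $G_jG_i^{-1}=V'L(-V^{-1})$ by \eqref{elem}. This is $M_{ji}$, since $-V^{-1}$ is the product along the reversed path. The case $i=o$ is the definition, and the case $i>j$ follows by inversion.

Let $\phi_j$ be the first row of $G_j$, and let $v_i$ be the second column of $G_i^{-1}$. Then $\phi_iv_i=0$, and $\phi_jv_i=-\sgn(j-i)\lambda_{ji}\ne0$ for $i\neq j$. In particular any two of the $v_i$ form a basis. For $i<j<l$ it follows that
\begin{equation}\label{ptolemy}
\phi_j=\lambda_{jl}\lambda_{il}^{-1}\,\phi_i+\lambda_{ji}\lambda_{li}^{-1}\,\phi_l,
\end{equation}
because the two sides agree on $v_i$ and on $v_l$.

Lift $\Delta$ to the cover. Slide the ends of $\fa$ slightly along the boundary, so that its lift runs from the side $(o,o^-)$ to the side $(t^-,t)$, and remove its bigons with $\Delta$. The curve remains simple in $\Sigma$. Therefore each of its passages through a triangle or a monogon cuts off one corner. So, among the sides that the lift meets, a side $(i,l)$ with $i<l$ is followed by $(i,j)$ or $(j,l)$, where $i<j<l$.

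We show by induction that $\phi_i$ and $\phi_l$ are good for each of these sides. At the start, $\phi_o=(1,0)$, and $\phi_{o^-}=(0,-\lambda_{o^-o})$ by Lemma~\ref{lem:signs}. For the inductive step use \eqref{ptolemy}. Its denominators are $\lambda$-lengths of $\Delta$. So are its numerators, except that in a monogon one of them is $\lambda_{\fb^2}=\omega\lambda_\fb$. Hence $\phi_j$ is good.

Thus $\phi_t$ and $\phi_{t^-}$ are good. The first row of $M_\fa=G_t$ is $\phi_t$. By \eqref{cocycle} and Lemma~\ref{lem:signs}, the first row of $G_{t^-}G_t^{-1}$ is $(0,\lambda_{t^-t})$. So the second row of $M_\fa$ is $\lambda_{t^-t}^{-1}\phi_{t^-}$, which is good. This proves (b). The classical case follows by setting $q^{1/4}=1$, where the $\lambda$-lengths remain non-zero by Lemma~\ref{lem:signs}.\qed

\section{$SL_k$ monodromy data and the Borel restriction}\label{s:SLk}

The first sentence of Theorem~\ref{thm:main}(c) is contained in Lemma~\ref{lem:signs}. We now prove the rest, over $\mathbb R$ or $\mathbb C$.

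\subsection{Exchange relations and their semiclassical limit}

Put $\Omega=P-\frac1k$ and $\theta=\sum_{i<j}(e_{ij}\otimes e_{ji}-e_{ji}\otimes e_{ij})$. Expanding \eqref{Rk} gives $\rho=1+i\pi\hbar\varrho+O(\hbar^2)$, where $\varrho(x,y)$ is $\theta+\Omega$ for $x<y$, is $\theta-\Omega$ for $x>y$, and is zero for different windows. With $[\,\cdot\,,\cdot\,]=i\pi\hbar\{\,\cdot\,,\cdot\,\}+O(\hbar^2)$, the first-order term of \eqref{E} is the Fock--Rosly bracket
\begin{equation}\label{Ecl}
\{\sheet1A,\sheet2B\}=\sheet2B\,\dot A^{[s_\fb]}-\dot A^{[t_\fb]}\,\sheet2B,\qquad
\dot A^{[y]}=\varrho(t_\fa,y)\sheet1A-\sheet1A\varrho(s_\fa,y).
\end{equation}
As in \cite[\S3.1]{CMR}, for general $k$ these relations serve as a definition.

\begin{definition}
A \emph{system of monodromy data} assigns a $k\times k$ matrix to each member of a family of disjoint simple arcs, so that \eqref{E}, or \eqref{Ecl} in the classical case, holds whenever two members, equal or not, are drawn disjointly. We denote by $\cA$ the algebra generated by the entries.
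\end{definition}

The scalar factor in \eqref{Rk} is the one compatible with $\det M=1$. In \cite{CMR} it is $q^{-1/2}$ for all $k$. The next lemma and its proof hold with either factor.

\subsection{Reduction to the decorated character variety}

\begin{lemma}\label{lem:ideal}
Let $B=(b_{ij})$ be the matrix of a boundary arc $\fb$ in a system of monodromy data, and let $V_N$ be the span of the $b_{ij}$ with $i+j\ge N$. In the classical case $\cA V_N$ is a Poisson ideal. In the quantum case $\cA V_N=V_N\cA$. For $N=k+2$ this is the ideal of the restriction \eqref{borel}.
\end{lemma}

\begin{proof}
Let $A$ be the matrix of any arc of the system, possibly a copy of $\fb$, and draw $\fb$ closer to the boundary than that arc. Then $t_\fb$ is the least point in its window and $s_\fb$ is the greatest. So $A^{[t_\fb]}$ involves only $R_{12}^{\pm\T}$, which is upper triangular in the second tensor factor, and $A^{[s_\fb]}$ involves only $R_{12}^{\pm1}$, which is lower triangular in it. The $(i,j)$ block of \eqref{E} with respect to that factor is therefore
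$$
\sum_{i'\ge i}\bigl(A^{[t_\fb]}\bigr)_{ii'}\,b_{i'j}=\sum_{j'\ge j}b_{ij'}\,\bigl(A^{[s_\fb]}\bigr)_{j'j}.
$$
A diagonal block of $A^{[y]}$ is $A$ with its entries multiplied by powers of $q$. Hence, for each entry $a$ of $A$, there is an exponent $c$ with
$$
ab_{ij}-q^cb_{ij}a\in\cA V_{i+j+1}+V_{i+j+1}\cA.
$$
The quantum claim follows by descending induction on $N$. The same triangularity in \eqref{Ecl} gives $\{a,b_{ij}\}\in\cA V_{i+j}$.
\end{proof}

Equip $\mathcal R=\mathcal R^k_{g,s,n}$ with the bracket \eqref{Ecl}. By Lemma~\ref{lem:ideal}, the locus $\mathcal S\subset\mathcal R$ on which all boundary matrices satisfy \eqref{borel} is a Poisson subvariety.

\begin{lemma}\label{lem:slice}
The action map $U^n\times\mathcal S\to\mathcal R$ is an isomorphism onto a dense open subset $\mathcal R^\circ$. The $U^n$-invariant functions on $\mathcal R^\circ$ form a Poisson algebra, and restriction identifies it with the Poisson algebra of functions on $\mathcal S$.
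\end{lemma}

\begin{proof}
Let $\mathcal R^\circ$ be the set on which all upper right corner minors of all boundary matrices are non-zero. It is open, is $U^n$-invariant and contains $\mathcal S$. By Gauss elimination, a matrix with such minors is uniquely a product $uM$, where $u\in U$ and $M$ satisfies \eqref{borel}, and both factors depend regularly on the matrix. Right multiplication by $U$ preserves \eqref{borel}. Since each cusp is the target of exactly one boundary arc, exactly one element of $U^n$ moves a given point of $\mathcal R^\circ$ into $\mathcal S$.

The groupoid of arcs is free, so $\mathcal R$ is a power of $SL_k$ and is irreducible. For density it therefore suffices to find a point of $\mathcal S$. Assign the classical matrices \eqref{eqM} to free generators. By \eqref{elem} the resulting representation agrees with \eqref{eqM} up to sign on all arcs, so its $(k-1)$st symmetric power lies in $\mathcal S$.

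Finally, split \eqref{Ecl} into its $\Omega$-terms and its $\theta$-terms, as is usual in quasi-Poisson geometry \cite{AKM}. The former define a bivector invariant under $SL_k^n$, because $\Omega$ commutes with every $g\otimes g$. The latter are the sum over the cusps of $-\theta$, acting through the infinitesimal gauge transformations at that cusp. Each term of $\theta$ has one factor in the Lie algebra of $U$, so this part vanishes on pairs of $U^n$-invariant functions. The bracket of two such functions is thus invariant. Restriction to $\mathcal S$ is bijective on them, and it preserves brackets because $\mathcal S$ is a Poisson subvariety.
\end{proof}

This completes the proof of Theorem~\ref{thm:main}.

\section{Two examples}\label{s:ex}

\subsection{The triangle $\Sigma_{0,1,3}$}
Keep the notation of Lemma~\ref{lem:tripod}, and let $o<1<2$ be the leaves carrying $p$, $l$, $r$. Then $\lambda_{1o}=lp$, $\lambda_{o1}=pl$, $\lambda_{12}=lr$ and $\lambda_{o2}=pr$. One step of \eqref{ptolemy} gives
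$$
M_{1o}=\begin{pmatrix}\lambda_{12}\lambda_{o2}^{-1}&-\lambda_{1o}\\ \lambda_{o1}^{-1}&0\end{pmatrix},
$$
which is indeed the matrix $B$ of that lemma.

\subsection{The monogon $\Sigma_{0,2,1}$}
The boundary arc $\fb$ has $\lambda_\fb=z^2$ and
$$
M_\fb=X(z)F_\omega X(z)=\begin{pmatrix}\omega&-\lambda_\fb\\ \lambda_\fb^{-1}&0\end{pmatrix}.
$$
By (a), this matrix with commuting entries solves the reflection equation. The self-intersecting arc $\fb^3$ has $\lambda$-length $(\omega^2-1)\lambda_\fb$. So the positivity in $\omega$ asserted in (b) for simple arcs does not extend to all arcs.

\end{document}
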